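# QR Decomposition and SVD of All MIMO-OFDM Tones at Nearly the Cost of L+1 Tones

Claude

*Autonomous unpublished manuscript*

**Abstract.** A MIMO-OFDM transceiver needs a QR decomposition or a singular value decomposition (SVD) on each of $D$ tones, although its $M\times M$ channel has only $L+1$ taps. We prove that, for every $\gamma>0$, a randomized algorithm computes all $D$ decompositions in factored form with $M^{\gamma}\bigl((L+1)M^{\omega}+DM\bigr)$ bit operations. Here $\omega$ is an exponent for matrix multiplication, and factors polylogarithmic in $M$, $D$, and the inverse accuracy are omitted. For $D\ge M(L+1)$, the factors can be written out at $M^{2+\gamma}$ bit operations per tone, which nearly matches their size. No assumption is made on rank, conditioning, singular value gaps, or channel statistics. The main tool is a plane curve of low degree that follows all eigenvalue clusters of a Hermitian polynomial matrix.

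## 1. Introduction and Outline

Orthogonal frequency-division multiplexing (OFDM) turns a multiple-input multiple-output (MIMO) channel of order $L$ into $D$ matrix channels. Successive cancelation and sphere decoding use the QR factors of each of these matrices, and eigenmode transmission uses their SVDs. Since $L+1$ of the matrices determine all the others, one may hope to pay for only $L+1$ decompositions and for the output.

Cescato and Bölcskei [1], following work on inversion [2], showed that rescaled QR factors are Laurent polynomials and can be interpolated. With $M_T$ transmit antennas, their method performs decompositions on $2M_TL+1$ tones, so it gives no savings unless $D>2M_TL+1$. It does not cover the SVD, whose factors are algebraic functions of frequency with branch points. Its analysis also leaves out wordlength, which matters because the rescaled factors can have exponentially large dynamic range.

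The closest other results are of two kinds. In exact arithmetic, polynomial matrices can be inverted in time nearly linear in the generic size of the inverse [3, 4]. Villard [5] computes the bivariate characteristic polynomial of certain $n\times n$ pencils in $O(n^\omega)$ ring operations. These algorithms do not produce QR factors or eigenvectors, and their outputs have numbers with $\Omega(n)$ bits. In numerical analysis, reduced basis methods [6, 7] project a parametric eigenvalue problem onto a small subspace, and are aimed at a few eigenpairs. For the full SVD of an arbitrary channel, we know of no earlier bound on bit complexity that improves on decomposing each tone separately [8].

**Contributions.**

- We show that the eigenvectors and the inverse Cholesky factors of a Hermitian polynomial matrix, over all tones, admit a small hierarchical representation. It can be found at nearly the cost of one diagonalization, plus a cost per tone that is nearly linear in the dimension (Theorem 8).
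- We deduce that the QR decompositions and SVDs of all tones cost nearly as little as $L+1$ decompositions (Theorem 9).
- As a special case, the eigenvalues of an $n\times n$ Hermitian pencil $A+tB$ at $n$ values of $t$ take $n^{\omega+\gamma}$ bit operations, and all $n^2$ eigenvectors take $n^{3+\gamma}$. Separate diagonalizations take $n^{\omega+1}$.

The proof reduces a problem of size $n$ to about $r^2$ problems of size about $n/r$, as cuttings do in computational geometry [9]. The resulting representation is of butterfly type [10].

**Outline of the paper.** Section 2 collects the tools, and Section 3 states the problem. Section 4 contains the main technical result, which Section 5 applies to MIMO-OFDM. Section 6 compares complexities, Section 7 treats minimum mean-square error (MMSE) receivers, and Section 8 concludes.

## 2. Mathematical Preliminaries

### 2.1. Notation and Complexity Metric

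We write $\|\cdot\|$ for the spectral norm, $\mathrm j$ for the imaginary unit, and $\sigma_{\min}$ for the smallest singular value. An *isometry* is a matrix with orthonormal columns. Complexity means bit operations on a random-access machine with random bits.

We fix $\omega\le3$ strictly larger than the exponent of matrix multiplication. Schoolbook multiplication gives $\omega=3$, and every $\omega>9/4$ is allowed [11].

An integer $b\ge2$ measures precision. The notation $\tilde O(x)$ means $O(xb^C)$, where $C$ may depend on the fixed parameters $\omega$, $\gamma$, and $q$. A quantity is *moderate* if its norm is at most $2^{\tilde O(1)}$. A *tolerance* is a positive number with moderate reciprocal.

A number has *height* $b$ if its real and imaginary parts are multiples of $2^{-b}$ of modulus at most $2^b$. A polynomial matrix has height $b$ if its coefficients do, its degree is at most $b$, and its dimensions are at most $2^b$. A *tone set* of height $b$ is a set of multiples of $2^{-b}$ in $[0,1)$.

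An object of height $b$ also has every larger height. Hence an accuracy or failure probability $2^{-b}$ in the statements below can be replaced by any tolerance. Continuous random variables are rounded to $\tilde O(1)$ bits, well below the thresholds under consideration.

### 2.2. Matrix Computations and Random Perturbations

We use four facts. All matrices in them are moderate, and $\delta$ is a tolerance.

**(F1)** Products of $n\times n$ matrices, and inverses when these are moderate, can be computed to accuracy $\delta$ at cost $\tilde O(n^\omega)$. The same holds for backward stable QR decomposition [12]. In particular, given $Y$ with $n$ rows and $k$ columns, we can compute a matrix within $\delta$ of an isometry $\hat E$ that has $\min(n,k)$ columns and satisfies $\|(I-\hat E\hat E^H)Y\|\le\delta$.

**(F2)** If $\|A\|\le1$, one can compute $V$ and a diagonal $\Lambda$ with
$$\|A-V\Lambda V^{-1}\|\le\delta,\qquad \|V\|\|V^{-1}\|\le32n^{2.5}/\delta$$
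at cost $\tilde O(n^\omega)$, with probability at least $1-14/n$ [8, Theorem 1.6]. For $n\ge28$, checking and repeating reduces the failure probability to any tolerance. Hermitian matrices of size $\tilde O(1)$ can be handled by any polynomial-time method.

**(F3)** Let $A$ be Hermitian of size $n$, and let $\Theta$ be diagonal with independent entries uniform on $[0,\delta]$. By Minami's estimate [13], a given interval of length $x$ contains two eigenvalues of $A+\Theta$ with probability at most $(nx/\delta)^2/2$. Cover the spectrum by overlapping intervals and take a union bound. It follows that one such perturbation makes all eigenvalue gaps of $2^{\tilde O(1)}$ given matrices at least $2^{-\tilde O(1)}$, except with any prescribed tolerance as failure probability.

**(F4)** Let $A$ have $n$ columns and at least $n$ rows, and let $\Gamma$ have independent $\mathcal{CN}(0,1)$ entries. Then
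$$\Pr[\sigma_{\min}(A+\delta\Gamma)\le x]\le n^2x^2/\delta^2.$$
Indeed, the event forces some column to lie within $\sqrt n\,x$ of the span of the others.

### 2.3. The Smoothed Determinant

For an $n\times n$ matrix $F$ and $\sigma>0$, let
$$h_\sigma(F)=\tfrac12\ln\det(F^HF+\sigma^2I).$$
Perturbation of singular values gives $|h_\sigma(F)-h_\sigma(F')|\le(n/\sigma)\|F-F'\|$. By the Cauchy–Binet formula, $h_\sigma(F)$ is the logarithm of the norm of the vector of maximal minors of $F$ stacked on $\sigma I$. It is therefore smooth and plurisubharmonic in any variables on which $F$ depends holomorphically.

For a function $\psi$ of one complex variable, put
$$J(\psi;t_0,\rho)=\frac1{2\pi}\int_0^{2\pi}\psi(t_0+\rho e^{\mathrm j\theta})\,d\theta-\psi(t_0).$$

We also need the one-point case of the Ohsawa–Takegoshi theorem [14].

**(F5)** Let $\mathcal P\subset\mathbb C^2$ be an open polydisk, let $\varphi$ be continuous and plurisubharmonic on $\mathcal P$, and let $y\in\mathcal P$. There is a holomorphic $f$ on $\mathcal P$ with $f(y)=e^{\varphi(y)}$ and $\int_{\mathcal P}|f|^2e^{-2\varphi}\le C$, where $C$ depends only on the diameter of $\mathcal P$.

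## 3. Problem Statement

### 3.1. System Model

The channel has $M_T$ transmit antennas, $M_R\ge M_T$ receive antennas, and transfer function
$$H(s)=\sum_{l=0}^{L}H_ls^{-l},\qquad \|H_l\|\le1.$$
The tones are any $D\ge L+1$ points $s=e^{\mathrm j2\pi\theta}$. The taps and the frequencies $\theta$ are available to as many bits as the algorithm reads. On each tone we want a QR decomposition $QR$ and a thin SVD $U\Sigma V^H$, in the following sense.

**Definition 1.** Computed factors form an *$\varepsilon$-decomposition* of a matrix if they are within $\varepsilon$ of exact factors of some matrix at distance at most $\varepsilon$ from it.

This is the usual mixed forward–backward guarantee. It remains meaningful when the channel is rank-deficient or has multiple singular values.

### 3.2. Two Problems for Hermitian Polynomial Matrices

Both decompositions will be reduced to the following problems.

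**Definition 2.** An *instance* of height $b$ consists of an $n\times n$ polynomial matrix $G(t)=\sum_lG_lt^l$ with Hermitian coefficients and a tone set $\mathcal T$, both of height $b$. We write $N=|\mathcal T|$.

1. In a *triangular instance*, $G(t)\succeq2^{-b}I$ on $\mathcal T$. The solution $X(t)$ is the upper triangular matrix with positive diagonal such that $X(t)^HG(t)X(t)=I$.
2. In a *spectral instance*, the eigenvalues of $G(t)$ are at least $2^{-b}$ apart on $\mathcal T$. A solution $X(t)$ is any unitary matrix of eigenvectors of $G(t)$.

## 4. Decomposition through Nested Subspaces

### 4.1. Compression of a Rational Matrix

We first show that $F(t)^{-1}\Omega(t)$ stays close to a fixed small subspace on each of a few intervals. The separation of near and far poles comes from the fast multipole method [15].

**Proposition 3.** *Let $F$ and $\Omega$ be polynomial matrices of height $b$ and of sizes $n\times n$ and $n\times k$, with $k\le n$. Let $\mathcal T$ be a tone set of height $b$ inside a dyadic interval $\mathcal I\subseteq[0,1)$ of length $\ell\ge2^{-b}$. Suppose that $\sigma_{\min}(F(t))\ge n\sigma$ on $\mathcal T$, where $2^{-b}\le\sigma\le1$. For any $t_0\in\mathcal T$, put $J=J(h_\sigma\circ F;t_0,4\ell)$.*

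*At cost $\tilde O(n^{\omega+1}/k+|\mathcal T|)$, and with failure probability at most $2^{-b}$, we can partition $\mathcal T$ into $\tilde O(1+\min(J,n)/k)$ parts and compute a matrix $E$ of height $\tilde O(1)$ for each part. Each $E$ is within $2^{-b}$ of an isometry $\hat E$ with $\tilde O(k)$ columns, and on its part*
$$\|(I-\hat E\hat E^H)F(t)^{-1}\Omega(t)\|\le2^{-b}.$$

*Proof.* Let $d=b+28$ and $n'=nd$. Put $\tilde F=F+\delta_0t^dI$ for a tolerance $\delta_0$, and let $A$ be the block companion matrix of $\tilde F/\delta_0$. The standard linearization [16, Ch. 1] gives
$$U_1(t)(tI-A)U_2(t)=\operatorname{diag}(\tilde F(t),I),\qquad \tilde F(t)^{-1}=B_1(tI-A)^{-1}B_2.$$
Here $U_1,U_2$ are polynomial matrices with constant nonzero determinants, and $B_i$ and $U_i(t)^{\pm1}$ are moderate for $|t|\le5$.

Apply (F2), after scaling, to find $A'=V\operatorname{diag}(\lambda_i)V^{-1}$ with $\|A-A'\|\le\delta_1$. Choosing first $\delta_0$ and then $\delta_1$ as sufficiently small tolerances, we obtain two properties.

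- For $t\in\mathcal T$, the matrix $(tI-A')^{-1}$ is moderate, and $F(t)^{-1}\Omega(t)$ is within $2^{-b-2}$ of
$$\sum_{i=1}^{n'}\frac{x_iy_i^H\Omega(t)}{t-\lambda_i}.\tag{1}$$
The $x_i$ are the columns of $B_1V$ and the $y_i^H$ are the rows of $V^{-1}B_2$. With $V$ normalized, they are moderate.
- For $|t|\le5$, the matrix $Z(t)=U_1(t)(tI-A')U_2(t)$ is within $\sigma/(2n')$ of $\operatorname{diag}(F(t),I)$.

Comparing singular values gives $\ln|\det Z(t)|\le h_\sigma(F(t))+O(1)$ for $|t|\le5$. Since $\sigma_{\min}(F(t_0))\ge n\sigma$, it also gives $\ln|\det Z(t_0)|\ge h_\sigma(F(t_0))-O(1)$. The zeros of $\det Z$ are the $\lambda_i$. By Jensen's formula, $O(1+J)$ of them lie within $2\ell$ of $t_0$.

Call $\lambda_i$ *near* a dyadic interval $\mathcal I'\subseteq\mathcal I$ if it is within $|\mathcal I'|$ of the midpoint. Such a pole lies within $2\ell$ of $t_0$, and it is near at most three intervals of each length. Starting from $\mathcal I$, bisect every interval that is longer than $2^{-b}$ and has more than $k$ near poles. There are $\tilde O(1+\min(J,n)/k)$ bisections. The final intervals define the partition.

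A final interval of length $2^{-b}$ contains at most one tone, and we apply (F1) to $F(t)^{-1}\Omega(t)$ at that tone.

On any other final interval, expand each far term $1/(t-\lambda_i)$ of (1) about the midpoint. These geometric series have ratio at most $1/2$. The far terms therefore sum, within $2^{-b-2}$, to an $n\times k$ polynomial matrix of degree $\tilde O(1)$. Let $Y$ consist of the coefficients of this polynomial and the at most $k$ near vectors $x_i$. Since $|t-\lambda_i|^{-1}\le\|(tI-A')^{-1}\|$, the sum (1) is within $2^{-b-2}$ of $YC(t)$ for a moderate matrix $C(t)$. Apply (F1) to $Y$ with a small enough tolerance. Each part costs $\tilde O(n^\omega)$. ∎

### 4.2. A Guide Curve for the Spectrum

The columns of a triangular factor can be divided into $r$ groups in advance. Eigenvectors must be grouped by their eigenvalues, which may form very tight clusters that move with $t$. The curve $\det(G(t)-zI)=0$ describes this motion, but its degree is too large. We replace it by a curve of degree $\tilde O(r)$.

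The construction is a sampled version of Demailly's approximation of plurisubharmonic functions [17]. The sampling argument follows Cohen et al. [18].

**Proposition 4.** *Consider a spectral instance with $\|G(t)\|\le1$ for all complex $|t|\le20$, and an integer $2\le r\le2^b$. Let $k=\min(n,\lceil Cbn/r\rceil)$ for a sufficiently large absolute constant $C$.*

*At cost $r^{O(1)}\tilde O(n^\omega+N)$ we can draw a polynomial $p(t,z)$ whose coefficients have $(br)^{O(1)}$ bits. It has total degree $\nu=O(br)$, it is monic of degree $\nu$ in $z$, and its roots in $z$ are bounded by an absolute constant for $|t|\le11$. With probability at least $1/2$, at least half of the tones $t$ have the following property.*

**(G)** *For each eigenvalue $\lambda$ of $G(t)$, let $\rho_\lambda$ be the larger of $2^{-b}$ and the distance from $\lambda$ to the roots of $p(t,\cdot)$. Then at most $k$ eigenvalues of $G(t)$ lie within $\rho_\lambda/4$ of $\lambda$.*

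*Proof.* Let $\mathcal P_a=\{|t|\le a,\ |z|\le a\}$, let $\sigma=2^{-3b}$, and put
$$\varphi(t,z)=\frac rn\,h_\sigma(G(t)-zI).$$
On $\mathcal P_{11}$ we have $|\varphi|\le3br$, and $\varphi$ has Lipschitz constant $2^{O(b)}$. We construct a polynomial whose modulus imitates $e^\varphi$, in four steps.

*Step 1: Peak polynomials.* Given $y\in\mathcal P_5$, take $f$ from (F5) on the interior of $\mathcal P_{11}$. Apply the mean value inequality to $|f|^2$ on balls of radius $2^{-O(b)}$, on which $\varphi$ varies by at most 1. This gives $|f|\le2^{O(b)}e^\varphi$ on $\mathcal P_{10}$.

The homogeneous part of $f$ of degree $l$ is then at most $2^{O(b)-l}e^{3br}$ on $\mathcal P_5$. Truncate at degree $\nu_0=C_1br$, with $C_1$ a large integer constant, so that the error is at most $e^{-3br}/2$. We obtain a polynomial $f_y$ with
$$|f_y(y)|\ge\tfrac12e^{\varphi(y)},\qquad |f_y|\le2^{O(b)}e^{\varphi}\ \text{ on }\mathcal P_5.\tag{2}$$
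These polynomials are used only in the analysis.

*Step 2: Sampling.* Let $\mathcal V$ be the space of polynomials of total degree at most $\nu_0$, and let $v=\dim\mathcal V$. Writing $\|f\|_2$ for the norm of the coefficient vector, define Hermitian forms
$$W_*(f)=e^{-6br}\|f\|_2^2,\qquad W_t(f)=\sum_{\lambda\in\operatorname{spec}G(t)}|f(t,\lambda)|^2e^{-2\varphi(t,\lambda)}.$$
Draw $16v$ independent uniform tones $t_i$ and put $W=W_*+\sum_iW_{t_i}$. By (2) and Parseval's identity, $W(f_y)\le2^{O(b)}$ for every $y\in\mathcal P_5$.

Draw one more tone $t$ and put $W'=W+W_t$. The $16v+1$ traces $\operatorname{tr}(W'^{-1}W_{t_i})$ and $\operatorname{tr}(W'^{-1}W_t)$ are exchangeable and have sum at most $v$. The last of them therefore exceeds $1/2$ with probability at most $1/8$. When it does not, $W_t\preceq W'/2$, and hence $W_t\preceq W$. By Markov's inequality, with probability at least $3/4$ over the sample, at least half of all tones satisfy $W_t\preceq W$. Call these tones *good*.

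The form $W$ depends only on the sampled tones and their spectra, and $W\succeq W_*$. Working with $(br)^{O(1)}$ bits, we can thus compute, within the stated cost, a basis $f_1,\dots,f_v$ of $\mathcal V$ whose Gram matrix under $W$ lies between $I/2$ and $2I$. Expanding $f_y$ in this basis and using (2) gives
$$\max_i|f_i(y)|\ge2^{-O(b)}e^{\varphi(y)},\qquad y\in\mathcal P_5.\tag{3}$$

*Step 3: The polynomial.* Put $\nu=2\nu_0$. A *test point* is a point $(t,\lambda+\rho w)$ with
$$t\in\mathcal T,\qquad \lambda\in\operatorname{spec}G(t),\qquad \rho\in\{2^{-b},2^{-b+1},\dots,4\},\qquad w^\nu=\mathrm j.$$
There are $2^{O(b)}$ test points, all in $\mathcal P_5$. Let $N_1=2^{O(b)}$ be at least four times their number. Draw $\beta_i$ independently and uniformly from $\{1,\dots,N_1\}$, and set
$$p_0=2^{-5br}z^\nu+\sum_i\beta_if_i,\qquad p=2^{5br}p_0.$$
The coefficients of $p$ are at most $2^{O(br)}$. A root with $|z|\ge1$ and $|t|\le11$ therefore satisfies $|z|^{2\nu_0}\le2^{O(br)}|z|^{\nu_0}$, so $|z|=O(1)$.

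At a good tone, the inequalities $W_t\preceq W$ and $|\lambda|\le1$ give
$$|p_0(t,\lambda)|\le2^{O(b)}e^{\varphi(t,\lambda)},\qquad\lambda\in\operatorname{spec}G(t).\tag{4}$$
For a test point $y$, choose $i$ attaining the maximum in (3) and fix the other coefficients. At most one value of $\beta_i$ gives $|p_0(y)|<|f_i(y)|/2$. Hence, with probability at least $3/4$,
$$|p_0(y)|\ge2^{-O(b)}e^{\varphi(y)}\quad\text{at all test points.}\tag{5}$$

*Step 4: Counting eigenvalues.* Assume (5), and fix a good tone $t$ and an eigenvalue $\lambda$. If $\rho_\lambda=2^{-b}$, the gap assumption proves (G). Otherwise, let $\rho$ be the largest power of two not exceeding $\min(\rho_\lambda,4)$. Every eigenvalue within $\rho_\lambda/4$ of $\lambda$ is then within $\rho/2$ of it.

For any $a\in\mathbb C$,
$$\prod_{w^\nu=\mathrm j}|\lambda+\rho w-a|=|(a-\lambda)^\nu-\mathrm j\rho^\nu|.\tag{6}$$
If $a$ is a root of $p(t,\cdot)$, this is at most $2|a-\lambda|^\nu$. The geometric mean of $|p_0(t,\lambda+\rho w)|$ over $w$ is thus at most $2|p_0(t,\lambda)|$. Combining this with (4) and (5),
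$$\frac1\nu\sum_w\varphi(t,\lambda+\rho w)\le\varphi(t,\lambda)+O(b).$$

If $a$ is real, (6) is at least $\max(\rho,|a-\lambda|)^\nu$. Apply this to the eigenvalues $\lambda_i$, and write $x_i=|\lambda_i-\lambda|$. We obtain
$$\frac rn\sum_{i=1}^n\ln\frac{\max(\rho,x_i)}{x_i+\sigma}\le O(b).$$
Every summand is at least $-\sigma/\rho\ge-1/r$. A summand with $x_i\le\rho/2$ is at least $\ln(4/3)$. There are therefore $O(bn/r)$ summands of the latter kind. ∎

### 4.3. Cutting the Guide Curve

For a dyadic interval $\mathcal I\subseteq[0,1)$, let $\mathcal B_{\mathcal I}$ be the open disk of radius $10|\mathcal I|$ about its midpoint, and let $\frac12\mathcal B_{\mathcal I}$ be the concentric disk of half that radius. The disk of an interval is contained in the disk of its parent. A point lies in at most 20 disks of each size.

A *piece* is a pair $(\mathcal I,z)$ in which $|\mathcal I|\ge2^{-b}$ and $z$ is holomorphic on $\mathcal B_{\mathcal I}$ with $|z|=O(1)$.

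**Proposition 5.** *For $p$ as in Proposition 4, there are $\tilde O(r^2)$ pieces with the following properties.*

1. *Each tone $t$ lies in the intervals of at most $\nu$ pieces, and each root of $p(t,\cdot)$ equals $z(t)$ for one of them.*
2. *Let $\Phi(t,z)$ be an $n\times n$ polynomial matrix of total degree $\tilde O(1)$ with moderate coefficients, and let $\sigma$ be a tolerance. For any choice of a point $t_0\in\mathcal I$ for each piece,*
$$\sum_{(\mathcal I,z):\ |\mathcal I|>2^{-b}}J\bigl(h_\sigma(\Phi(\cdot,z(\cdot)));t_0,4|\mathcal I|\bigr)=\tilde O(r^2+rn).$$
3. *For any tolerance, polynomials of height $\tilde O(1)$ that approximate the functions $z$ on $\frac12\mathcal B_{\mathcal I}$ within that tolerance can be computed at total cost $r^{O(1)}\tilde O(N)$.*

*Proof.* Replace $p$ by its squarefree part, and let $\nu$ now denote the degree of that polynomial. It is still monic in $z$, with degree in $z$ equal to its total degree. Its discriminant is a nonzero polynomial in $t$ of degree less than $\nu^2$. Let $e(\mathcal I)$ be the number of zeros of the discriminant in $\mathcal B_{\mathcal I}$, with multiplicity.

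A *branch over* $\mathcal I$ is a holomorphic solution of $p(t,z(t))=0$ on $\mathcal B_{\mathcal I}$. In the local monodromy at a zero of the discriminant, a cycle of length $c$ contributes at least $c-1$ to the order of that zero. The number of roots moved is thus at most twice the order. Roots fixed by all generators of the monodromy group are single-valued and bounded, so they extend to branches. Hence there are at least $\nu-2e(\mathcal I)$ branches over $\mathcal I$.

Take as pieces all branches over intervals of length at least $2^{-b}$ that are not restrictions of a branch over the parent interval. There are at most $\nu$ over $[0,1)$, and at most $2e(\mathcal I')$ over a child of $\mathcal I'$. The total is $O(b\nu^2)$.

If a root of $p(t,\cdot)$ at a tone $t$ is still uncovered, add it as a constant piece over the interval $\mathcal I\ni t$ of length $2^{-b}$. There are at most $2e(\mathcal I)$ such roots, hence $O(\nu^2)$ over all tones. The branch pieces containing a tone restrict to distinct branches over its smallest interval, so with the constant pieces they number at most $\nu$. This proves Property 1.

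For Property 2, consider
$$\Psi(t)=\sum_{p(t,z)=0}h_\sigma(\Phi(t,z)),$$
with roots counted by multiplicity. This function is continuous and is subharmonic off a finite set, so it is subharmonic on $\mathbb C$. The roots are $O(|t|)$ at infinity, which gives $\Psi(t)\le\tilde O(\nu n)\ln|t|+\text{const}$. The Riesz measure $\mu$ of $\Psi$ therefore has total mass $\tilde O(\nu n)$.

For a branch $z$ over $\mathcal I$, let $\psi_z(t)=h_\sigma(\Phi(t,z(t)))$, with Riesz measure $\mu_z$. These measures have smooth densities, and distinct branches give distinct summands of $\Psi$ off the zeros of the discriminant. Thus
$$\sum_z\mu_z(\mathcal B_{\mathcal I})\le\mu(\mathcal B_{\mathcal I}).$$
On $\frac12\mathcal B_{\mathcal I}$, the function $\psi_z$ has a moderate Lipschitz constant $\kappa\ge2^b$. Jensen's formula between the radii $1/\kappa$ and $4|\mathcal I|$ gives
$$J(\psi_z;t_0,4|\mathcal I|)\le1+\mu_z(\mathcal B_{\mathcal I})\ln(4\kappa).$$
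Summing over pieces, and using the bounded overlap at each of the at most $b$ scales, proves Property 2.

For Property 3, only $[0,1)$ and the children of intervals with $e(\mathcal I)>0$ need to be examined. There are $O(b\nu^2)$ of these. After the fibers over the zeros of the discriminant are removed, the branches are the one-sheeted components of
$$\{(t,z):t\in\mathcal B_{\mathcal I},\ p(t,z)=0\}\subset\mathbb R^4.$$
In a fixed number of variables, components of semialgebraic sets can be described, and first-order statements decided, in polynomial bit complexity [19]. We can therefore list the pieces and evaluate them to any tolerance at cost $r^{O(1)}\tilde O(1)$.

Their Taylor series converge on $\frac12\mathcal B_{\mathcal I}$ with ratio $1/2$. So $\tilde O(1)$ coefficients suffice, and the trapezoidal rule for Cauchy's formula computes them. Since $|z|=O(1)$ and $|\mathcal I|\ge2^{-b}$, the resulting polynomials can be rounded to height $\tilde O(1)$. ∎

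### 4.4. Butterflies and the Main Result

**Definition 6.** An *$(r,q)$-butterfly* on $\mathcal T$ is a rooted tree of depth $q$ with the following data, all of height $\tilde O(1)$. Each node has a dimension, which is $n$ at the root. Each other node $u$ carries a matrix $E_u$ from its own space to that of its parent. For each $t\in\mathcal T$ and $i\le n$, a path $u_1,\dots,u_q$ from the root and a vector $y$ define column $i$ of a matrix $\hat X(t)$ as
$$E_{u_1}\cdots E_{u_q}y.$$
We require, for each level $l$, that

1. there are $\tilde O(r^{2l})$ nodes, each of dimension $\tilde O(r^{q-l})$;
2. the paths of any one tone meet $\tilde O(r^l)$ of these nodes.

**Proposition 7.** *Let $m=r^q$. For operands of height $\tilde O(1)$, a butterfly supports*

1. *multiplication of a vector by one $\hat X(t)$ or $\hat X(t)^H$, at cost $\tilde O(m^2)$;*
2. *computation of $w\hat X(t)$ on all tones, for a row vector $w$, at cost $\tilde O(rm^2+Nm)$;*
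3. *computation of $B\hat X(t)$ on all tones, for $B$ with $P\ge m$ rows, at cost $\tilde O(r^2Pm^{\omega-1}N^{3-\omega}+NPm)$.*

*Proof.* A matrix at level $l$ has $\tilde O(m^2/r^{2l-1})$ entries. For the first claim, use each node on the paths of $t$ once. For the second, propagate $w$ down the whole tree and finish with $Nn$ short inner products.

For the third, propagate $B$ to the nodes that lie on some path. At level $l$ their number is
$$\tilde O\bigl(\min(r^{2l},Nr^l)\bigr)=\tilde O\bigl(r^{l(\omega-1)}N^{3-\omega}\bigr).$$
Each costs $\tilde O(P(m/r^{l-1})^{\omega-1})$. The final products with the vectors $y$ cost $\tilde O(NPm)$. ∎

**Theorem 8.** *There is an absolute constant $C_0$ with the following property. Fix $q\ge0$, let $r\ge2$ be an integer with $m=r^q\le2^b$, and consider a triangular or spectral instance of height $b$ with $n\le bm$. At cost*
$$\tilde O\bigl(r^{C_0}(m^\omega+Nm)\bigr)$$
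*and with failure probability at most $2^{-b}$, we can compute an $(r,q)$-butterfly whose columns are within $2^{-b}$ of those of a solution $X(t)$, for all $t\in\mathcal T$. In the spectral case we also obtain the corresponding eigenvalues within $2^{-b}$.*

### 4.5. Proof of Theorem 8

We use induction on $q$. For $q=0$ we have $n\le b$, and each tone is solved directly.

For $q\ge1$ we construct $\tilde O(r^2)$ *child instances* of dimension $\tilde O(m/r)$ and height $\tilde O(1)$, with each tone belonging to $\tilde O(r)$ of them. After their height is raised to a suitable $\tilde O(1)$, the induction hypothesis solves them to any tolerance. Attaching their trees to a new root gives both conditions of Definition 6.

Step 1 constructs the children in the triangular case. Steps 2–4 treat the spectral case, and Step 5 adds up the cost.

**Step 1: The triangular case.** Divide the columns into at most $r$ consecutive groups of size $k=\lceil n/r\rceil$, of which the last may be smaller. For the first group, the child is the leading $k\times k$ block of $G$.

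For a later group, partition the leading block of $G$ so that index 1 refers to all earlier columns and index 2 to the group. Write $Y=G_{11}^{-1}G_{12}$. The desired columns of $X(t)$ are
$$\begin{bmatrix}-Y\\ I\\ 0\end{bmatrix}X_S,\tag{7}$$
where $X_S$ is the inverse Cholesky factor of $S=G_{22}-Y^HG_{11}Y$.

Apply Proposition 3 on $[0,1)$ with accuracy $\delta$ to $F=G_{11}$ and $\Omega=G_{12}$, padded to $k$ columns. It gives $\tilde O(r)$ parts. For a part with matrix $E_1$, the child is $E^HGE$ on that part, where
$$E=\begin{bmatrix}E_1&0\\0&I\\0&0\end{bmatrix}.$$

To check this, fix a tone and replace $E_1$ by $\hat E_1$ and $G_{12}$ by $G_{11}\hat E_1\hat E_1^HY$, changing $G_{21}$ accordingly. These changes have norm at most $2^{O(b)}\delta$. After them, the parent has $\hat E_1\hat E_1^HY$ in place of $Y$, the child has $\hat E_1^HY$, and their Schur complements agree. By (7), $E$ then maps the last columns of the child's solution exactly to the desired columns.

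The inverse Cholesky factor has Lipschitz constant $2^{O(b)}$ on Hermitian matrices with spectrum in $[2^{-b-1},2^{O(b)}]$. Hence a tolerance $\delta=2^{-O(b)}$ suffices.

**Step 2: Children in the spectral case.** Scale $G$ by $2^{-O(b)}$, and enlarge $b$ by a constant factor, so that Proposition 4 applies. Draw $p$, take $k$ from that proposition, and take the pieces of Proposition 5.

We use tolerances $g=2^{-O(b)}$ and $\delta=2^{-O(b)}$, chosen sufficiently small in this order, with $g\le2^{-b}/48$. We then choose $K=O(b)$ with $2^{-K}\le\delta g^2$.

Let $\mathcal Z$ consist of the numbers $2^{-l}(u+\mathrm jv)$, with $0\le l\le b+5$ and with integers $u,v$ bounded by a large constant. Then $|\mathcal Z|=O(b)$. For every eigenvalue $\lambda$ and every root $a$ of $p(t,\cdot)$, some $\zeta\in\mathcal Z$ satisfies
$$|a+\zeta-\lambda|\le\max(|a-\lambda|,2^{-b})/24.\tag{8}$$

Draw $\xi$ uniformly from the multiples of $g$ in $[0,2^{-b}/48]$. For each piece $(\mathcal I,z)$ and each $\zeta\in\mathcal Z$, compute a polynomial $c$ approximating $z+\zeta+\xi$, and put
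$$F(t)=(G(t)-c(t)I)^K,\qquad \Phi_\zeta(t,z)=(G(t)-(z+\zeta+\xi)I)^K,\qquad\sigma=2^{-b}g^K.$$
Take the approximation so accurate that, on $\frac12\mathcal B_{\mathcal I}$, its error is at most $g$ and
$$|h_\sigma(F(t))-h_\sigma(\Phi_\zeta(t,z(t)))|\le1.\tag{9}$$

We require $\operatorname{Re}(z(t)+\zeta+\xi)$ to be at least $2g$ away from every midpoint $(\lambda_i+\lambda_l)/2$ of eigenvalues of $G(t)$, including $i=l$. Over all pieces, shifts, and tones there are $2^{O(b)}$ such conditions. Each excludes at most five values of $\xi$, so they all hold with high probability.

For a tone $t\in\mathcal I$, number the eigenpairs $(\lambda_i,v_i)$ by increasing $x_i=|\lambda_i-c(t)|$. Since
$$x_i^2-x_l^2=(\lambda_i-\lambda_l)(\lambda_i+\lambda_l-2\operatorname{Re}c(t)),$$
the conditions give
$$g\le x_i=O(1),\qquad x_{i+1}^2-x_i^2\ge g^2.\tag{10}$$
In particular, $\sigma_{\min}(F(t))\ge g^K\ge n\sigma$.

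Next draw a Gaussian $n\times k$ matrix $\Omega$. By (F4), with high probability,
$$\|\Omega\|\le1/g,\qquad\sigma_{\min}(V_1^H\Omega)\ge g,\qquad\text{where }V_1=[v_1\ \cdots\ v_k],\tag{11}$$
for all pieces, shifts, and tones.

Apply Proposition 3 to each $F$ and this $\Omega$, on $\mathcal T\cap\mathcal I$. A piece of length $2^{-b}$ produces at most one part per shift. By (9), Proposition 5, and $n/k\le r$, the total number of parts is
$$\tilde O\bigl(r^2+(r^2+rn)/k\bigr)=\tilde O(r^2).$$
Each tone belongs to at most $\nu|\mathcal Z|=\tilde O(r)$ parts.

For a part with matrix $E$, define the child
$$G'(t)=E^H(G(t)-\bar c(t)I)(G(t)-c(t)I)E+\Theta.\tag{12}$$
Here $\bar c$ has the conjugated coefficients of $c$. The matrix $\Theta$, of norm at most $\delta$, comes from (F3) and makes $G'$ a spectral instance. Its dimension is $\tilde O(k)=\tilde O(m/r)$. The squaring in (12) is the folded spectrum device [20], which will keep spurious eigenvalues away from the wanted ones.

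Solve all children to accuracy $\delta$. A *candidate* at $t$ is a vector $Ex'$, where $x'$ is a computed eigenvector at $t$ of a child containing $t$. There are $\tilde O(m)$ candidates per tone, each of norm $1+O(\delta)$.

**Step 3: At a tone with property (G), every eigenvector is close to a candidate.** Let $\lambda$ be an eigenvalue of $G(t)$. Choose a piece passing through the root of $p(t,\cdot)$ nearest to $\lambda$, and choose $\zeta$ by (8). Then
$$|c(t)-\lambda|\le\rho_\lambda/24+\rho_\lambda/48+\rho_\lambda/48=\rho_\lambda/12.$$
Every eigenvalue within $2|c(t)-\lambda|$ of $c(t)$ is thus within $\rho_\lambda/4$ of $\lambda$. By (G), there are at most $k$ of these. In the numbering of Step 2, $\lambda=\lambda_{i_0}$ with $i_0\le k$, and $x_l>2x_{i_0}$ for all $l>k$.

For $i\le i_0$, let $w_i$ be column $i$ of $(V_1^H\Omega)^{-1}$. Then
$$F(t)^{-1}\Omega\,(\lambda_i-c(t))^Kw_i=v_i+\sum_{l>k}\Bigl(\frac{\lambda_i-c(t)}{\lambda_l-c(t)}\Bigr)^Kv_lv_l^H\Omega w_i.$$
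By (11), the sum has norm at most $2^{-K}/g^2\le\delta$. The vector $(\lambda_i-c(t))^Kw_i$ is moderate. If Proposition 3 is applied with a small enough tolerance, the part containing $t$ therefore satisfies $\|E-\hat E\|\le\delta$ and
$$\|(I-\hat E\hat E^H)v_i\|\le2\delta,\qquad i\le i_0.$$

Rotate the projection of $\operatorname{span}(v_1,\dots,v_{i_0})$ onto the range of $\hat E$ back onto that span, by the direct rotation [21]. This turns $\hat E$ into an isometry $\check E$ whose range contains $v_1,\dots,v_{i_0}$, with $\|\check E-E\|=O(n\delta)$.

Let $A=(G(t)-c(t)I)^H(G(t)-c(t)I)$, whose eigenpairs are $(x_i^2,v_i)$. The matrix $\check E^HA\check E$ has eigenpairs $(x_i^2,\check E^Hv_i)$ for $i\le i_0$. Any remaining eigenvalues are at least $x_{i_0+1}^2$, because $\check E$ maps their eigenvectors into the orthogonal complement of $v_1,\dots,v_{i_0}$. By (10), the eigenvalue $x_{i_0}^2$ is separated from the rest by $g^2$.

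Finally, $\|G'(t)-\check E^HA\check E\|=O(n\delta)$. By the Davis–Kahan theorem [21], some candidate is within $O(n\delta/g^2)$ of $v_{i_0}$, up to phase.

**Step 4: Recognizing the eigenvectors.** Draw a scaled Gaussian matrix $S$ with $O(b)$ rows. By Gaussian concentration and a union bound, with high probability
$$\tfrac12\|y\|\le\|Sy\|\le2\|y\|,\qquad y\in\operatorname{span}(x,G(t)x),$$
for all tones $t$ and all candidates $x$ at $t$. Apply the procedure of Proposition 7(2) to the rows of $S$ and of all $SG_l$, with the $\tilde O(m)$ candidates of each tone as columns. This gives every $Sx$ and $SG(t)x$ at cost $\tilde O(rm^2+Nm)$.

For each candidate, find the real $\theta$ that minimizes $\|S(G(t)-\theta I)x\|$. Accept the candidate if the minimum is at most $\tau=2^{-2b-10}$.

An accepted candidate has $\|(G(t)-\theta I)x\|\le2\tau$. Hence $\theta$ is within $4\tau$ of an eigenvalue, and the gap assumption places $x$ within $2^{-b}$ of a corresponding unit eigenvector. Two accepted candidates belong to the same eigenvalue exactly when their values of $\theta$ differ by at most $8\tau$. We sort the values and keep one candidate per eigenvalue. A tone is *finished* if $n$ candidates remain.

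For small enough $\delta$, the candidates found in Step 3 are accepted, so every tone with property (G) is finished. Repeat Steps 2–4 on the unfinished tones, attaching the new children to the same root. In each round, with probability at least $1/2$, property (G) holds on at least half of the remaining tones. Since $N\le2^b$, a total of $O(b)$ rounds suffices, except with probability $2^{-b-1}$.

**Step 5: Cost and failure probability.** All other random events above number $2^{O(b)}$. The choice of tolerances, and of the number of rows of $S$, makes their total failure probability at most $2^{-b-1}$. We stop any run that exceeds its cost bound.

In either case there are $\tilde O(r^2)$ calls to Proposition 3, each of cost $\tilde O(rm^\omega+N)$. Forming the children costs $\tilde O(r^2m^\omega)$. Together with Propositions 4 and 5 and Step 4, the work outside the recursive calls is $\tilde O(r^{C_0}(m^\omega+Nm))$ for an absolute constant $C_0$.

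The tone sets of the children have total size $\tilde O(rN)$. By induction, the recursive calls cost
$$\tilde O\Bigl(r^{C_0}\bigl(r^2(m/r)^\omega+rN(m/r)\bigr)\Bigr)=\tilde O\bigl(r^{C_0}(m^\omega+Nm)\bigr),$$
because $\omega\ge2$. ∎

## 5. Application to MIMO-OFDM

In this section $b=\lceil\log_2(M_RD/\varepsilon)\rceil$, with $0<\varepsilon<1/2$.

**Theorem 9.** *For every $\gamma>0$ there is a randomized algorithm that, for every channel and every set of $D\ge L+1$ tones, does the following with probability at least $1-\varepsilon$.*

1. *At cost*
$$\tilde O\Bigl(M_T^{\gamma}\bigl((L+1)M_RM_T^{\omega-1}+DM_T\bigr)\Bigr)\tag{13}$$
*it computes representations of $\varepsilon$-decompositions $QR$ and $U\Sigma V^H$ of $H(s)$ on all tones, with all singular values listed explicitly. On any tone, each of $Q,R,R^{-1},U,V$ and their adjoints can then be applied to a unit vector, with error at most $\varepsilon$, at cost $\tilde O(M_RM_T)$.*

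2. *It writes out $Q,R,U,\Sigma,V$ on all tones at a total cost, including (13), of*
$$\tilde O\left(M_T^{\gamma}\,DM_RM_T\Bigl(1+\frac{M_T(L+1)}{D}\Bigr)^{\omega-2}\right).\tag{14}$$

*Proof.* Round the frequencies to $O(b)$ bits. This changes the channel matrices by at most $\varepsilon/8$. Let $L'$ be the smallest power of two with $L'\ge L+1$, and divide the circle into arcs $\theta=(a+t)/L'$, with $0\le a<L'$ and $0\le t<1$. On arc $a$,
$$H(e^{\mathrm j2\pi\theta})=\sum_{i\ge0}\frac{t^i}{i!}\sum_{l=0}^L\Bigl(\frac{-\mathrm j2\pi l}{L'}\Bigr)^iH_l\,e^{-\mathrm j2\pi la/L'}.$$
The coefficient of $t^i$ has norm at most $(L+1)(2\pi)^i/i!$, so $O(b)$ terms give error at most $\varepsilon/8$. Entrywise fast Fourier transforms compute these coefficients for all arcs at cost $\tilde O(L'M_RM_T)$.

On each arc, round the coefficients and add a small constant Gaussian matrix. By (F4), we obtain a polynomial matrix $A(t)$ of height $O(b)$ such that, on all tones of the arc,
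$$\|A(t)-H(s)\|\le\varepsilon/2,\qquad\sigma_{\min}(A(t))\ge2^{-O(b)}.$$
Let $G(t)=A(t)^HA(t)$ for real $t$. Forming $G$ costs $\tilde O(M_RM_T^{\omega-1})$ per arc.

For the QR decomposition, solve the triangular instance $G$. The QR factors of $A(t)$ satisfy
$$Q=AX,\qquad R=(GX)^H,\qquad R^{-1}=X.\tag{15}$$

For the SVD, solve the spectral instance $G+\Theta$, with $\Theta$ from (F3). Let $V=X$, and let $\Sigma^2$ be the diagonal matrix of eigenvalues. Then $U_0=AV\Sigma^{-1}$ satisfies
$$A=U_0\Sigma V^H,\qquad U_0^HU_0=I-\Sigma^{-1}V^H\Theta V\Sigma^{-1}.\tag{16}$$
Since $\Theta\succeq0$, we have $\|\Sigma^{-1}\|\le2^{O(b)}$ independently of $\Theta$. For small enough $\Theta$, the nearest isometry $U$ to $U_0$ satisfies $\|U-U_0\|\le\varepsilon/2$ and $\|U\Sigma V^H-A\|\le\varepsilon/2$.

Apply Theorem 8 on each arc with $q=\lceil(C_0+2)/\gamma\rceil$, with $r=\max(2,\lceil M_T^{1/q}\rceil)$, and with small enough tolerances. Then $m=\Theta(M_T)$ and $r^{C_0+2}=O(M_T^\gamma)$. Summing over the arcs gives (13). The cost of applying the factors follows from (15), (16), and Proposition 7(1).

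For explicit output, apply Proposition 7(3) to the matrix $B$ obtained by stacking $I$ and all coefficients of $A$ and $G$, padded with zero rows if necessary. It has $\tilde O(M_R)$ rows. The factors are then assembled at cost $\tilde O(M_RM_T)$ per tone. If arc $a$ contains $N_a$ tones, concavity gives
$$\sum_aN_a^{3-\omega}\le L'^{\,\omega-2}D^{3-\omega},$$
and (14) follows. ∎

The statement about Hermitian pencils in Section 1 follows in the same way. Add a perturbation from (F3), and apply Theorem 8 and Proposition 7(3) with $N=n$ and $B=I$.

## 6. Complexity Comparisons

For $M_R=M_T=M$, omitting logarithmic factors and $M^\gamma$, the costs are as follows.

| Method | Decompositions | Cost | Unit |
|---|---|---|---|
| Each tone separately [8, 12] | QR, SVD | $DM^\omega$ | bit operations |
| Interpolation [1], for $D>2ML$ | QR | $LM^{\omega+1}+DM^2$ | arithmetic operations |
| Theorem 9, factored form | QR, SVD | $(L+1)M^\omega+DM$ | bit operations |
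| Theorem 9, explicit, with $\omega=3$ | QR, SVD | $(L+1)M^3+DM^2$ | bit operations |

The difference in units is substantial. For $H(s)=(1+s^{-1}/2)I$, every channel matrix has condition number one. Yet the Gram determinant interpolated in [1] varies by a factor $9^M$ around the circle, so fixed-point interpolation needs $\Omega(M)$ bits per number. The numbers stored in a butterfly have $\tilde O(1)$ bits.

For $D\ge M_T(L+1)$, the bound (14) matches the number of output entries up to $M_T^\gamma$ and logarithmic factors. This optimality is unconditional.

In (13), the term $DM_T$ is the number of singular values. The other term is the cost of $L+1$ separate decompositions. The problem contains $L+1$ unrelated decompositions, because arbitrary matrices of norm at most one can be prescribed at $L+1$ equidistant tones, with the taps given by an inverse Fourier transform. Lowering the exponent in this term would therefore also speed up batches of unrelated matrices.

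## 7. The MMSE Case

Let $\alpha>0$ be the regularization parameter, and enlarge $b$ by $\lceil|\log_2\alpha|\rceil$. The MMSE-QR factors come from the QR decomposition of $H(s)$ stacked on $\alpha I$. After scaling, this is again a channel of order $L$, so Theorem 9 applies. Its smallest singular value is at least $2^{-O(b)}$, so its QR factors have Lipschitz constant $2^{O(b)}$. A smaller tolerance therefore gives the true MMSE-QR factors within $\varepsilon$, at the costs (13) and (14).

The linear MMSE filter $(H^HH+\alpha^2I)^{-1}H^H$ can also be written out at cost (14). On an arc, put $G=A^HA+\alpha^2I$, and let $C(t)$ be a block of at most $M_T$ columns of $A(t)^H$. For a small tolerance $\delta$,
$$\begin{bmatrix}G&\delta C\\ \delta C^H&I\end{bmatrix}$$
is a triangular instance. By (7), the upper right block of its solution equals $-\delta G^{-1}C$ up to an error $2^{O(b)}\delta^3$. Solving $\lceil M_R/M_T\rceil$ such instances, of size at most $2M_T$, gives the whole filter.

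## 8. Conclusions and Outlook

Up to a factor $M_T^\gamma$ and polylogarithmic factors, decomposing a MIMO-OFDM channel on all tones costs as much as decomposing it on $L+1$ tones, plus a cost per tone that is linear in $M_T$. This holds for QR decomposition and the SVD, for every channel, and with wordlength accounted for.

The result is asymptotic. The hidden powers of $b$ grow as $\gamma$ decreases, and we claim no speedup at present array sizes. Three questions remain.

- Can the factor $M_T^\gamma$ be replaced by a fixed power of a logarithm?
- Can the explicit factors be obtained in nearly linear time at every oversampling ratio for which this is consistent with the cost of rectangular matrix multiplication?
- Is there a similar bound for channels that vary in both time and frequency, where the guide curve becomes a surface?
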